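\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Filt}{\mathscr{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}

\title{Detecting right-veering monodromy by counting polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Baldwin, Ni and Sivek that a fibered knot has right-veering monodromy exactly when its contact class survives the first step of the knot Floer filtration. On a suitable Heegaard diagram the relevant differential counts convex polygons in the universal cover of the fiber, and we write down a cocycle which is nonzero on the contact class. No gauge theory or symplectic Floer homology is needed.
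\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The monodromy $h:S\to S$ of a fibered knot $K\subset Y$ is called \emph{right-veering} if it moves no properly embedded arc in the fiber $S$ to the left. Honda, Kazez and Mati\'c introduced this condition, and showed that a contact structure is tight precisely when all of its supporting open books satisfy it \cite{HKM07}. This paper is about how knot Floer homology sees the condition.

We use coefficients in $\F=\Z/2\Z$. If $K$ has genus $g$, then it filters $\widehat{CF}(-Y)$ by subcomplexes $\Filt_k$, which are acyclic for $k<-g$. The group $H_*(\Filt_{-g})$ is one-dimensional, and its generator maps to the contact invariant \cite{OS05}. Baldwin and Vela-Vick \cite{BVV18} defined $b(K)$ to be the least $k\geq 1$ for which the map
\[H_*(\Filt_{-g})\to H_*(\Filt_{k-g})\]
is zero, with $b(K)=\infty$ if there is no such $k$. They proved that $b(K)=1$ when $h$ is not right-veering, and asked about the converse. Baldwin, Ni and Sivek \cite{BNS} settled the question:

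\begin{theorem}\label{thm:main}
Let $K$ be a fibered knot in a closed, oriented 3-manifold. Then $b(K)>1$ if and only if the monodromy of $K$ is right-veering.
\end{theorem}

The argument in \cite{BNS} is indirect. It forms connected sums of $K$ with two cabled knots in $S^1\times S^2$ and computes part of the Heegaard Floer homology of their $0$-surgeries. It then passes through Seiberg--Witten theory \cite{KLT20,LT12} to symplectic Floer homology, and applies Cotton-Clay's formula \cite{CC09}. Its authors remark that they saw no way to argue on a Heegaard diagram.

We prove Theorem \ref{thm:main} on a Heegaard diagram, and use none of these tools. Apart from the foundations of Heegaard Floer homology, the only substantial input is the description in \cite{HKM07} of right-veering maps by their action at infinity.

\subsection{Proof outline}
We view $S$ as a double branched cover of a square, and build a Heegaard diagram on two pages of the open book from the preimages of horizontal and vertical segments. The first page looks like half of a grid diagram. As a result, the lowest filtration level has a single generator $\cc$. A generator of the next level consists of an increasing sequence of arcs and one intersection point on the second page.

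After stretching the neck between the pages, the differential on these generators counts only rectangles and convex polygons (Proposition \ref{prop:diff}). This is the one analytic step, and it rests on the maximum principle.

The polygons lift to the universal cover of $S$, where they are described by inequalities between points on the circle at infinity. If $h$ is right-veering, then it moves all of these points in the same direction. We use this to exhibit a set of generators, containing $\cc$, such that the differential of any generator has either zero or two terms in the set (Theorem \ref{thm:cocycle}). It follows that $\cc$ is not a boundary.

Several of the ingredients have earlier sources. The diagram is a four-pointed variant of those in \cite{HKM09,BVV18}, and the proof of the easier implication is that of \cite{BVV18}. The arcs are the Lefschetz thimbles used by Auroux \cite{Aur10}. The complex in Proposition \ref{prop:diff} is essentially a Hochschild complex. We were led to it by the work of Lipshitz, Ozsv\'ath and Thurston, who identify the knot Floer homology of a binding with Hochschild homology \cite{LOT15} and describe the next-to-extremal part of their theory by polygon counts \cite{LOT13}. Our neck-stretching is modeled on theirs, though we use no results from bordered Floer homology. Finally, Orbegozo Rodriguez \cite{OR23}, building on work of Wand, detects left-veering arcs by polygons which fail to pair off, and suggests that these should be related to knot Floer differentials. Our parity argument is close to this in spirit.

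\subsection{Organization}
Section \ref{sec:prelim} states the results that we quote. In \S\ref{sec:complex} we construct the diagram and compute its differential. In \S\ref{sec:proof} we construct the cocycle and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

If $g=0$, then $K$ is the unknot in $S^3$, its monodromy is trivial, and $b(K)=\infty$. We assume from now on that $g\geq1$.

\subsection{Right-veering homeomorphisms}\label{ssec:rv}
Let $S_0=-S$, and give it a hyperbolic metric with geodesic boundary. In the Klein model, its universal cover $\tilde S$ is a convex subset of the plane in which geodesics are straight. Identify the boundary of the closure of $\tilde S$ with $\R/\Z$, using the boundary orientation.

Let $\tilde h$ be the lift of $h$ which is the identity on a chosen component $L$ of $\partial\tilde S$. It induces a homeomorphism of $\R/\Z$. We also write $\tilde h$ for the lift of this homeomorphism to $\R$ which fixes the preimage of $L$. Since this increasing map has fixed points,
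\begin{equation}\label{eq:small}
|\tilde h^k(\xi)-\xi|<1\quad\text{for all }\xi\in\R\text{ and }k\in\Z.
\end{equation}
An arc in $S$ is sent to the left at its initial point if, when we lift it to start on $L$, its other endpoint $\xi$ satisfies $\tilde h(\xi)<\xi$. The following result, which is proved using Thurston's classification of surface homeomorphisms, passes from embedded arcs to the whole circle.

\begin{theorem}[{\cite[Theorem 2.2]{HKM07}}]\label{thm:hkm}
The map $h$ is right-veering if and only if $\tilde h(\xi)\geq\xi$ for every $\xi\in\R$.
\end{theorem}

The inequality is reversed in \cite{HKM07}, where the circle is oriented using $S$ rather than $-S$.

\subsection{Knot Floer homology with four basepoints}
Let $(\Sigma,\beta,\alpha)$ be a weakly admissible Heegaard diagram for $K\subset-Y$ with basepoints $w_1,w_2,z_+,z_-$. Let $\widetilde{CF}$ be the complex whose differential counts disks avoiding $w_1$ and $w_2$, with the Alexander filtration defined by $z_\pm$. The orientation of $K$ does not affect its filtered homotopy type \cite[\S3]{OS04}.

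\begin{proposition}\label{prop:extra}
Up to an overall shift, $\widetilde{CF}$ is filtered chain homotopy equivalent to the complex whose $k$th filtration level is $\Filt_k\oplus\Filt_{k-1}$.
\end{proposition}

This is the standard effect of an extra pair of basepoints. The minus version of the four-pointed complex is a mapping cone of $U_1-U_2$, and we set $U_1=U_2=0$. See the proof of \cite[Proposition 2.3]{MOS09}, or \cite[Proposition 5.3]{Zem17} for arbitrary $Y$.

\subsection{Holomorphic curves}
We use Lipshitz's cylindrical formulation \cite{Lip06}. Suppose that $\alpha$ and $\beta$ each have $n$ components, and fix a complex structure on $\Sigma$. A \emph{curve} from $\x$ to $\y$ is a Riemann surface $F$ with boundary and $2n$ boundary punctures, together with holomorphic maps
\[f:F\to\Sigma\setminus\{w_1,w_2\},\qquad \rho=\sigma+\sqrt{-1}\,\tau:F\to[0,1]\times\R.\]
Here $\rho$ is an $n$-fold branched covering, and $f$ sends $\{\sigma=0\}$ to $\alpha$ and $\{\sigma=1\}$ to $\beta$. The map $f$ tends to the points of $\x$ at the $n$ \emph{initial corners}, where $\tau\to-\infty$, and to those of $\y$ at the $n$ \emph{terminal corners}, where $\tau\to+\infty$. We call a component of $F$ \emph{constant} if $f$ is constant on it. By a \emph{domain} we always mean a nonnegative one which misses $w_1$ and $w_2$.

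Write $\mu$ for the Maslov index and $e$ for the Euler measure. A curve with domain $D$ satisfies
\begin{equation}\label{eq:index}
\mu(D)\geq n-\chi(F)+2e(D),
\end{equation}
with equality if $(f,\rho)$ is an embedding; see \cite[\S4]{Lip06} and \cite{Lip14}, or \cite[\S9]{Ras03}. If $P$ is a subsurface of a nonconstant component, with $k$ corners and domain $D_P$, then the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
e(D_P)\geq\chi(P)-k/4.
\end{equation}
Each critical point of $f|_P$, and each nonconvex corner, contributes at least $1/2$ to the difference between the two sides. Equality holds exactly when $f|_P$ is an immersion with convex corners.

\section{The two lowest filtration levels}\label{sec:complex}

In this section we describe the part of $\widetilde{CF}$ which decides whether $b(K)=1$. The result is Proposition \ref{prop:diff}.

\subsection{A Heegaard diagram}
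Let $n=2g+1$. Identify $S$ with the double cover of the square $[0,n+1]^2$ branched over the points $(i,i)$ for $1\leq i\leq n$. Let $c_i$ be the point over $(i,i)$, and let $a_i$ and $b_i$ be the arcs lying over
\[\{i\}\times[i,n+1]\quad\text{and}\quad[0,i]\times\{i\},\]
respectively. Let $z_\pm$ be the points over $(0,n+1)$, and let $w_1,w_2$ be the points over $(n+1,0)$. See Figure \ref{fig:square}. The arcs $a_i$ cut $S$ into two disks, one containing $w_1$ and the other $w_2$, and so do the arcs $b_i$. Write $I_\pm$ for the component of $\partial S\setminus\{w_1,w_2\}$ containing $z_\pm$. The arc $b_i$ is obtained from $a_i$ by an isotopy which slides its endpoints along $I_+$ and $I_-$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.58,font=\small]
\fill[gray!20] (0,1)--(1,1)--(1,2)--(2,2)--(2,3)--(3,3)--(3,4)--(4,4)--(4,5)--(5,5)--(5,6)--(0,6)--cycle;
\draw (0,0) rectangle (6,6);
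\foreach \k in {1,...,5}{
 \draw[red,thick] (\k,\k)--(\k,6) node[above]{$a_{\k}$};
 \draw[blue,thick] (\k,\k)--(0,\k) node[left]{$b_{\k}$};
 \fill (\k,\k) circle (3pt) node[below right]{$c_{\k}$};}
\fill (0,6) circle (3pt) node[above left]{$z_\pm$};
\fill (6,0) circle (3pt) node[right]{$w_1,w_2$};
\end{tikzpicture}
\caption{The square covered by $S$, for $g=2$. The staircase $G$ is shaded.}
\label{fig:square}
\end{figure}

Glue $S_1=S$ to $S_0=-S$ along their boundaries to form $\Sigma$, and set
\[\alpha_i=a_i\cup a_i,\qquad\beta_i=b_i\cup h(b_i),\]
where the first arc lies in $S_1$ and the second in $S_0$. We isotope the arcs in $S_0$, rel endpoints, to be geodesics. Travelling along $I_\pm$ in the direction of $\partial S_0$, one meets
\begin{equation}\label{eq:order}
\beta_1,\dots,\beta_n,\ z_\pm,\ \alpha_1,\dots,\alpha_n
\end{equation}
in that order. Thus, as in \cite{HKM09,BVV18}, the diagram $(\Sigma,\beta,\alpha)$ represents $-Y$, and the four basepoints describe the binding $K=\partial S$.

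For $i\leq j$, let $N(i,j)=[0,i]\times[j,n+1]$, and let $G$ be the union of the rectangles $N(i,i)$. The preimage of $G$ in $S_1$ consists of two sheets $G^\pm\ni z_\pm$, which meet only at the $c_i$. The rest of $S_1$ lies in the regions containing $w_1$ and $w_2$. For $i<j$, write $(i,j)^\pm$ for the point of $a_i\cap b_j$ in $G^\pm$. The arcs $a_i$ and $b_j$ are disjoint for $i>j$.

The boundary of a domain arrives at a terminal corner along $\beta$, so the two quadrants at $c_i$ which lie in $G^\pm$ are terminal. A domain starting at a generator which contains $c_i$ therefore vanishes near $c_i$, and ends at a generator containing $c_i$. Applying this to $\cc=\{c_1,\dots,c_n\}$ shows that $\cc$ is a cycle. It also shows that there are no nonzero nonnegative periodic domains. Hence the diagram is weakly admissible, and it has only finitely many domains.

If a piece $P$ of a curve maps to one sheet $G^\pm$, with boundary on the arcs and on $\partial S$, then its domain is
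\begin{equation}\label{eq:corners}
D_P=\sum_{\text{terminal corners }(i,j)}N(i,j)\ -\sum_{\text{initial corners }(i,j)}N(i,j).
\end{equation}
Indeed, the two sides vanish outside $G$ and have the same alternating sum of multiplicities around each interior lattice point.

Let $|\x|$ be the number of points of a generator $\x$ which lie in $S_0$, and let $C$ be the span of the generators with $|\x|\leq1$. Since $a_i$ meets $b_j$ only when $i\leq j$, the only generator with $|\x|=0$ is $\cc$. For the same reason, a generator with $|\x|=1$ is specified by
\[i_1<\dots<i_m,\qquad\epsilon_1,\dots,\epsilon_{m-1}\in\{\pm\},\qquad x\in h(b_{i_1})\cap a_{i_m}\subset S_0\]
for some $m\geq1$. It consists of $x$, the \emph{links} $(i_l,i_{l+1})^{\epsilon_l}$, and the points $c_i$ with $i\notin\{i_1,\dots,i_m\}$.

\begin{lemma}\label{lem:b}
The subspace $C$ is a subcomplex, and $b(K)=1$ if and only if $\cc\in\partial C$.
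\end{lemma}

\begin{proof}
The Alexander grading is $|\cdot|$ up to a constant, as in \cite[Lemma 2.1]{BVV18}. To see this, join $\x$ to $\y$ along $\beta$ and return along $\alpha$. The difference of gradings is the intersection number of this loop with a page. Using a page inside the $\alpha$-handlebody, we find that this is $\pm(|\x|-|\y|)$, and evaluating \eqref{eq:corners} at $z_\pm$ shows that the sign is positive.

So $\F\cc\subset C$ are the two lowest filtration levels. By Proposition \ref{prop:extra}, this inclusion induces the same map on homology as the inclusion of $\Filt_{-g}$ into the first summand of $\Filt_{1-g}\oplus\Filt_{-g}$.
\end{proof}

\subsection{The differential}
Let $\x$ be a generator with $|\x|=1$, in the notation above.

For each $l$ with $1<l<m$ and $\epsilon_{l-1}=\epsilon_l$, we call $[i_{l-1},i_l]\times[i_l,i_{l+1}]\subset G^{\epsilon_l}$ a \emph{rectangle of $\x$}. Its \emph{target} is the generator obtained by deleting the index $i_l$ and the sign $\epsilon_l$.

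A \emph{polygon of $\x$} is a positively immersed disk in $S_0\setminus\{w_1,w_2\}$, with convex corners, whose oriented boundary starts at $x$, runs along
\[h(b_{i_1}),\dots,h(b_{i_p})\quad\text{and then}\quad a_{i_q},\dots,a_{i_m}\]
for some $p\leq q$, and returns to $x$. Within each list, it passes from the arc with index $i_l$ to the next one along a segment of $I_{\epsilon_l}$. It passes from $h(b_{i_p})$ to $a_{i_q}$ in one of two ways:
\begin{itemize}
\item at an intersection point $y$, in which case the \emph{target} is the generator given by the indices $i_p<\dots<i_q$, the signs $\epsilon_p,\dots,\epsilon_{q-1}$, and $y$; or
\item along a segment of $I_+$ or $I_-$, in which case we require $p=q$, and the \emph{target} is $\cc$.
\end{itemize}

\begin{proposition}\label{prop:diff}
For a suitable almost complex structure, the differential of every generator $\x$ with $|\x|=1$ is the sum of the targets of its rectangles and polygons.
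\end{proposition}

To prove this, choose complex structures on $S_0$ and $S_1$ which are cylindrical near the boundary, with the arcs vertical there. Insert a flat neck $\partial S\times[0,T]$ between them, with coordinates $(\theta,t)$ and with $S_0$ attached at $t=0$.

Given a curve and a level $t$ containing no critical value of $f$, let $F_0$ be the preimage of $S_0\cup(\partial S\times[0,t])$, and let $F_1$ be the closure of its complement. We call the components of $F_0\cap F_1$ \emph{seams}. Since $f$ misses the regions containing $w_1$ and $w_2$, it maps each seam homeomorphically to a segment of $I_\pm$. A seam is an \emph{$\alpha$-seam}, a \emph{$\beta$-seam}, or \emph{mixed}, according to where its two ends lie. By \eqref{eq:order}, the mixed seams are those which cover $z_\pm$, so there are $|\x|-|\y|$ of them.

\begin{lemma}\label{lem:neck}
Fix a domain $D$ starting at a generator $\x$ with $|\x|=1$. If $T$ is large enough, then every curve with domain $D$ has a level $t$ for which $F_0$ is a disk and $\rho$ is injective on its interior.
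\end{lemma}

\begin{proof}
It suffices to find such levels for a subsequence of any sequence of curves with $T\to\infty$. By \eqref{eq:index} and \eqref{eq:RH}, the number of critical values of $f$ is bounded. Passing to a subsequence, we find a fixed $t_0$, and numbers $T'\to\infty$, such that $\partial S\times[t_0,T']$ contains none of them. Its preimage is a union of flat rectangles $J\times[t_0,T']$, and we may assume that the list of segments $J$ is fixed. On each rectangle, $\sigma$ is a harmonic function with values in $[0,1]$ which equals $0$ or $1$ on each long side. By reflection and normal families, we may assume that it converges smoothly on compact sets to a harmonic function $\sigma_\infty$ on $J\times(t_0,\infty)$.

Suppose that both ends of $J=[0,\ell]$ lie on $\alpha$. We first show that $\sigma_\infty\neq0$. Let $B\subset S_0$ be the union of two small disks in the regions containing $w_1$ and $w_2$. Let $\omega$ be the harmonic function on
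\[\big(S_0\cup(\partial S\times[0,t_0+2])\big)\setminus(\alpha\cup B)\]
with boundary values $1$ on $\partial B$ and $0$ elsewhere. It is independent of $T$, and it is positive because each component of $S_0\setminus\alpha$ meets $B$. Extend it by zero to $\Sigma\setminus B$. Then $\omega\circ f$ is a bounded subharmonic function which is at most $\sigma$ on $\partial F$. By the maximum principle $\omega\circ f\leq\sigma$ everywhere, so $\sigma_\infty\neq0$.

Since $\sigma_\infty$ is also bounded and nonnegative, we have
\[\sigma_\infty=\sum_{k\geq1}A_ke^{-k\pi t/\ell}\sin(k\pi\theta/\ell)\quad\text{with }A_1>0.\]
For any large fixed $t$, the ratio $\partial_t\sigma_\infty/\sin(\pi\theta/\ell)$ is thus bounded above by a negative constant. So, far enough along the sequence, $\partial_t\sigma<0$ in the interior of each $\alpha$-seam at level $t$. The same argument for $1-\sigma$ gives $\partial_t\sigma>0$ in the interior of each $\beta$-seam. In the mixed case $\sigma_\infty$ approaches a nonconstant linear function of $\theta$ as $t\to\infty$, so we may assume that $\sigma$ is strictly monotone along a mixed seam.

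Define the \emph{$\alpha$-part} of $\partial F_0$ to consist of the $\alpha$-seams and the points where $\sigma=0$, and define the \emph{$\beta$-part} similarly. By the Cauchy--Riemann equations, $\tau$ strictly decreases along the $\alpha$-part and strictly increases along the $\beta$-part. Every boundary circle of $F_0$ must therefore meet both parts. But one passes between the parts at only two places: the initial corner $x$, and either a terminal corner or a mixed seam. Hence $F_0$ has just one boundary circle, and is connected.

If there is no mixed seam, then $\rho(\partial F_0)$ consists of one path going up and one going down, so its winding number about any point is at most $1$. If there is a mixed seam, then its image is the graph of a function of $\sigma$, traversed from $\sigma=1$ to $\sigma=0$. Adding the boundary of the half-strip above this graph does not decrease winding numbers, and it produces a loop of the previous kind. In both cases the argument principle shows that $\rho$ is injective on the interior of $F_0$. So $F_0$ is planar, and is a disk.
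\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Fix $T$ so that Lemma \ref{lem:neck} applies to all of the finitely many domains in question. Given a curve, we cut it at the level which the lemma provides, and we identify the two sides of that level with $S_0$ and $S_1$.

\smallskip\noindent\underline{Step 1: the index.}
Consider a curve from $\x$ to $\y$ with domain $D\neq0$. We claim that $\mu(D)\geq1$, and that equality forces the curve to come from a rectangle or polygon of $\x$. Each nonconstant component of $F_1$ maps to a single sheet $G^\pm$, and its initial corners are links of $\x$.

Suppose first that $F_0$ is constant. Then each nonconstant component $P$ of $F$ is tiled by squares, so $e(D_P)=0$, and $P$ is not a bigon by \eqref{eq:RH}. If $P$ has $k$ initial corners, then it contributes $k-\chi(P)\geq1$ to the right side of \eqref{eq:index}. Equality holds only for a disk with $k=2$, which is an immersed rectangle by \eqref{eq:RH}. Its initial corners are links $(i,j)$ and $(i',j')$ with $j\leq i'$. Its corner $(i',j)$ lies in $G$, so $i'=j$, and it is a rectangle of $\x$.

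Now suppose that $F_0$ is not constant. Say there are $l$ seams, of which $\zeta=1-|\y|$ are mixed. Then $F_0$ is a disk with $2l+2-\zeta$ corners. The part of $D$ in $S_1$ has Euler measure $\zeta/4$, because every region of $G^\pm$ has four corners except the one containing $z_\pm$, which has three. So \eqref{eq:RH} gives $2e(D)\geq1-l+\zeta$. Since $\chi(F)=1+\chi(F_1)-l$, the inequality \eqref{eq:index} becomes
\[\mu(D)\geq n+\zeta-\chi(F_1).\]
Every component of $F_1$ has a terminal corner, by \eqref{eq:corners}, and $F_1$ has $n-1+\zeta$ terminal corners in all. Thus $\mu(D)\geq1$. If equality holds, then $f|_{F_0}$ is an immersion with convex corners, and each component of $F_1$ is a disk with exactly one terminal corner.

Assume that equality holds, and let $P$ be a nonconstant component of $F_1$. Evaluating \eqref{eq:corners} at $z_\pm$ shows that $P$ has at most one initial corner. If it has none, then $\y=\cc$ and
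\begin{equation}\label{eq:piece1}
D_P=N(i,i)
\end{equation}
for some $i$. Otherwise its initial corner is a link $(i,j)$, and nonnegativity of \eqref{eq:corners} forces its terminal corner to be some other point $(i',j')$ with $i\leq i'\leq j'\leq j$. The points $c_k$ with $i<k<j$ belong to $\x$, and hence to $\y$. So the terminal corner is $c_i$ or $c_j$, and
\begin{equation}\label{eq:piece2}
D_P=[0,i]\times[i,j]\quad\text{or}\quad D_P=[i,j]\times[j,n+1].
\end{equation}
These two rectangles meet $I_\pm$ in the segment from $b_i$ to $b_j$ and in the segment from $a_i$ to $a_j$, respectively.

Each seam is traversed in the direction of $\partial S_0$. By \eqref{eq:order}, the indices of the arcs increase along the $\beta$-part of $\partial F_0$, and along the $\alpha$-part. So each arc carries at most one side of $F_0$. As $f|_{F_0}$ is an immersion, a side between two seams joins the two different ends of its arc. It follows that no two seams have a common endpoint in $\partial S$. Each $P$ therefore has a single seam, and is embedded by \eqref{eq:RH}.

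The $\beta$-seams now correspond to the first $p-1$ links of $\x$, and the $\alpha$-seams to the last $m-q$ links, for some $p$ and $q$. No link is used twice, so $p\leq q$. If there is a mixed seam, then $p=q$ by \eqref{eq:piece1}. Hence $F_0$ is a polygon of $\x$, with target $\y$.

\smallskip\noindent\underline{Step 2: existence.}
Conversely, take a rectangle of $\x$, or take a polygon of $\x$ and attach the pieces \eqref{eq:piece1} and \eqref{eq:piece2} along its seams. This is an immersed disk in $\Sigma$ with $2k$ convex corners, for some $k$. The boundary values determine a bounded harmonic function $\sigma$ on it, and hence a $k$-fold branched covering $\rho$, unique up to translation. Adding $n-k$ constant strips gives a curve from $\x$ to the target.

This curve is embedded. Indeed, $\rho$ is injective on the interior of $F_0$ by Lemma \ref{lem:neck}. The components of $F_1$ have disjoint images in $S_1$: their projections to the square meet only for pieces attached along consecutive seams of the same arc, and such pieces lie in different sheets. So \eqref{eq:index} gives $\mu=(k-1)+2(1-k/2)=1$.

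\smallskip\noindent\underline{Step 3: the count.}
These curves are regular, for the usual reason that convex polygons are. The normal Cauchy--Riemann operator of the nonconstant component acts on a line bundle over a disk and has index $1$, so it is surjective \cite{HLS97}, \cite[Lemma 11.5]{Sei08}.

Now let generic almost complex structures converge to the product structure. By Gromov compactness \cite[\S7]{Lip06}, a sequence of index-one solutions starting at $\x$ has a subsequence converging to a broken curve. There is no bubbling, because a bubble would cover $w_1$ or $w_2$. By Step 1, and because no nonzero domain starts at $\cc$, every nonconstant level has positive index. So there is just one level, and it is one of the embedded curves above. Each of those is regular, and so persists uniquely under a small perturbation. This proves the proposition.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

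What remains is plane geometry. We first lift the generators and polygons to $\tilde S$, and then construct the cocycle.

\subsection{Chains}
A \emph{vertex} is a lift to $\partial\tilde S$ of the segment of $I_+$ or $I_-$ between $a_1$ and $a_n$, and has the corresponding sign. An \emph{edge} of \emph{index} $i$ is a lift of $a_i$. Each edge joins vertices of opposite signs, and each vertex meets one edge of each index. Since $S_0$ deformation retracts onto the union of the two segments and the $a_i$, the vertices and edges form a tree.

The map $\tilde h$ permutes the vertices of each sign, and we call $v$ \emph{fixed} if $\tilde h(v)=v$. For example, the vertices on $L$ are fixed. Let $v'$ be the lift of the segment between $b_1$ and $b_n$ which lies just before $\tilde h(v)$, as in \eqref{eq:order}. If $e$ is an edge of index $i$ joining $u$ and $v$, then there is a lift $e'$ of $h(b_i)$ joining $u'$ and $v'$.

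We lift the segments $v$ and $v'$ from $\R/\Z$ to $\R$. They are pairwise disjoint, so we may compare them as if they were points. The map $v\mapsto v'$ preserves order and commutes with adding $1$, and $v'<v+1$ by \eqref{eq:small}. Among the edges at a vertex $v$, the far endpoint, taken in $(v,v+1)$, decreases as the index increases.

A \emph{convex path} is a sequence of vertices $v_0<v_1<\dots<v_m$, with $m\geq1$, such that $v_l<v_{l-1}+1$, consecutive vertices are joined by edges, and the indices of these edges increase. The last condition says that $v_{l+1}<v_{l-1}+1$. In fact
\[v_m<v_0+1,\]
since otherwise the path would return to one of its vertices or cross one of its edges.

A \emph{chain} is a sequence of edges $e_1,\dots,e_m$ with increasing indices, such that consecutive edges share a vertex and $e_1'$ crosses $e_m$. It \emph{represents} the generator given by these indices, the signs of the shared vertices, and the image $x$ of the point $e_1'\cap e_m$.

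\begin{lemma}\label{lem:polygons}
Suppose that $\x$ is represented by a chain $e_1,\dots,e_m$. The polygons of $\x$ correspond bijectively to the pairs of convex paths
\[s_0<\dots<s_p\ \text{ with edges }e_1,\dots,e_p,\qquad t_0<\dots<t_r\ \text{ with edges }e_q,\dots,e_m,\]
with $p\leq q$, up to simultaneous translation by $\Z$, which satisfy
\begin{equation}\label{eq:start}
t_{r-1}<s_0'+1<t_r<s_1'+1<t_{r-1}+1
\end{equation}
and one of the following two conditions:
\begin{gather}
s_{p-1}'<t_0<s_p'<t_1<s_{p-1}'+1,\label{eq:end}\\
p=q\text{, and }s_p=t_0\text{ is fixed}.\label{eq:fixed}
\end{gather}
The target is represented by $e_p,\dots,e_q$ in the first case, and is $\cc$ in the second.
\end{lemma}

\begin{proof}
Lift a polygon so that its corner $x$ lies at $e_1'\cap e_m$. Apart from the seams, its sides then lie on $e_1',\dots,e_p'$ and $e_q,\dots,e_m$. Its boundary is a closed polygonal path which turns left at every corner, with total turning $2\pi$. Conversely, any such path bounds a convex polygon.

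Walk along the path, recording each oriented chord by its endpoints $\xi<\eta<\xi+1$ in $\R$. Across an $\alpha$- or $\beta$-seam, the head of one chord becomes the tail of the next, which gives the two convex paths. A left turn at a crossing replaces $(\xi,\eta)$ by a pair $(\xi_1,\eta_1)$ with $\xi<\xi_1<\eta<\eta_1<\xi+1$. At $y$, this is \eqref{eq:end}. A mixed seam instead runs from $s_p'$ to $\tilde h(s_p)$, which must be the endpoint of $e_q=e_p$ with the same sign as $s_p$. This is \eqref{eq:fixed}. Finally, the total turning is $2\pi$ exactly when the left turn at $x$ brings us to $(s_0'+1,s_1'+1)$. This is \eqref{eq:start}.

For the converse, we need only add that a side running from $x$ directly to $y$ has the direction we assigned it. This occurs when $p=1$ and \eqref{eq:end} holds. Then $r\geq2$ by \eqref{eq:start}, and the edges $e_m$ and $e_q$ cut off disjoint intervals containing $s_0'$ and $s_1'$, so $e_1'$ meets $e_m$ first. The case $q=m$ is similar.
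\end{proof}

\subsection{The cocycle}
Call a convex path $v_0<\dots<v_m$ \emph{special} if
\begin{equation}\label{eq:special}
v_{m-1}<v_0'<v_m<v_1'<v_{m-1}+1.
\end{equation}
Its edges then form a chain, and we call the generator it represents \emph{special} too. Let $\lambda:C\to\F$ be the linear map which is $1$ on $\cc$ and on the special generators, and $0$ on all other generators.

\begin{theorem}\label{thm:cocycle}
If $h$ is right-veering, then $\lambda\circ\partial=0$.
\end{theorem}

The proof involves two more kinds of chain, shown in Figure \ref{fig:types}.
\begin{itemize}
\item A chain has \emph{type I} if it consists of the edges of a convex path $v_0<\dots<v_m$ with
\begin{equation}\label{eq:typeI}
v_m-1<v_0'<v_{m-1}<v_1'<v_m.
\end{equation}
\item A chain has \emph{type II} if it is obtained from a special path $v_0<\dots<v_k$ by inserting one more edge $v_ju$ between $v_{j-1}v_j$ and $v_jv_{j+1}$, where $0<j<k$. The ordering of the indices lets us take $v_{j+1}<u<v_{j-1}+1$. Since the edges are disjoint and form a tree, we in fact have $v_k<u<v_0+1$.
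\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.6,font=\small]
\foreach \nm/\an in {A/0,B/70,C/150,D/255,P/35,Q/185,R/220,T/310}{\coordinate (\nm) at (\an:1);}
\coordinate (X) at (intersection of P--Q and C--D);
\coordinate (Y) at (intersection of P--Q and A--B);
\coordinate (Z) at (intersection of R--T and C--D);
\fill[gray!25] (X)--(Y)--(B)--(C)--cycle;
\fill[gray!25] (X)--(Q)--(R)--(Z)--cycle;
\draw (0,0) circle (1);
\draw[red,thick] (A)--(B)--(C)--(D);
\draw[blue,thick] (P)--(Q)--(R)--(T);
\foreach \an/\lb in {0/v_0,70/v_1,150/v_2,255/v_3,35/v_0',185/v_1',220/v_2',310/v_3'}{\node at (\an:1.18) {$\lb$};}
\fill (X) circle (0.8pt) node[below right]{$x$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=1.6,font=\small]
\foreach \nm/\an in {A/0,B/60,C/160,D/260,P/100,Q/195,R/220,T/310}{\coordinate (\nm) at (\an:1);}
\coordinate (X) at (intersection of P--Q and B--C);
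\coordinate (Y) at (intersection of Q--T and B--D);
\fill[gray!25] (X)--(Q)--(Y)--(B)--cycle;
\draw (0,0) circle (1);
\draw[red,thick] (A)--(B)--(C) (B)--(D);
\draw[blue,thick] (P)--(Q)--(R) (Q)--(T);
\foreach \an/\lb in {0/v_0,60/v_1,160/v_2,260/u,100/v_0',195/v_1',220/v_2',310/u'}{\node at (\an:1.18) {$\lb$};}
\fill (X) circle (0.8pt) node[below right]{$x$};
\end{tikzpicture}
\caption{A chain of type I with its two polygons, and a chain of type II with its one polygon.}
\label{fig:types}
\end{figure}

\begin{lemma}\label{lem:sources}
If $\x$ has a rectangle or polygon whose target is special or equal to $\cc$, then $\x$ is represented by a chain of type I or II.
\end{lemma}

\begin{proof}
For a rectangle, $\x$ is obtained from a special generator by inserting an index and repeating a sign, which gives a chain of type II.

Consider a polygon with special target. Represent the target by a special path $u_0<\dots<u_k$, with edges $e_p,\dots,e_q$. Extend this to a sequence $e_1,\dots,e_m$ using the indices and signs of $\x$. Lifting the polygon from $y$ shows that $e_1'$ crosses $e_m$ at a lift of $x$, so this sequence is a chain representing $\x$. If the target is $\cc$, lift the polygon so that its mixed seam ends on a fixed vertex $u_1$. Let $e_p=u_0u_1$ be the edge of index $i_p$ there, put $k=1$, and extend in the same way.

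Now apply Lemma \ref{lem:polygons}. Comparing \eqref{eq:end} with \eqref{eq:special} leaves two cases, up to translation.

\smallskip\noindent\underline{Case 1: $(s_{p-1},s_p)=(u_0,u_1)$ and $(t_0,t_1)=(u_k,u_{k-1}+1)$.}
This includes the target $\cc$. The edges $e_1,\dots,e_q$ form the convex path $s_0<\dots<u_k$.
\begin{itemize}
\item If $q=m$, then \eqref{eq:start} says that this path has type I.
\item If $1=q<m$, then $(s_0,s_1)=(t_1-1,t_0)$, and \eqref{eq:start} says that $t_0<\dots<t_r$ has type I.
\item If $1<q<m$, then $e_q$ meets both of its neighbors at $u_{k-1}$. Deleting it leaves the convex path $s_0<\dots<u_{k-1}<t_2-1<\dots<t_r-1$, which is special by \eqref{eq:start}. So the chain has type II.
\end{itemize}

\smallskip\noindent\underline{Case 2: $(s_{p-1},s_p)=(u_1-1,u_0)$ and $(t_0,t_1)=(u_{k-1},u_k)$.}
If $k=1$, this is Case 1 for the special path $u_1-1<u_0$, so assume that $k\geq2$. The edges $e_p,\dots,e_m$ form the convex path $u_0<\dots<t_r$.
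\begin{itemize}
\item If $p=1$, then \eqref{eq:start} says that this path has type I.
\item If $p>1$, then $e_p$ meets both of its neighbors at $u_1$. Deleting it leaves the convex path $s_0+1<\dots<s_{p-1}+1=u_1<\dots<t_r$, which is special by \eqref{eq:start}. So the chain has type II.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
By Theorem \ref{thm:hkm}, the hypothesis gives the following dichotomy.
\begin{equation}\label{eq:rv}
\text{For every vertex }v\text{, either }v<v'\text{, or }v\text{ is fixed and }v'<v.
\end{equation}
By Proposition \ref{prop:diff} and Lemma \ref{lem:sources}, it suffices to consider a generator $\x$ represented by a chain of type I or II. We show that $\partial\x$ has exactly two terms, and that $\lambda=1$ on both. For each polygon below which satisfies \eqref{eq:end}, that inequality is the condition \eqref{eq:special} for its target to be special.

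\smallskip\noindent\underline{Type I.}
The signs alternate, so there are no rectangles. By \eqref{eq:typeI}, there are two ways to satisfy \eqref{eq:start}.

In the first, $(s_0,s_1)=(v_1-1,v_0)$. This forces $p=1$, and the second path is $v_{q-1}<\dots<v_m$. Then \eqref{eq:end} reads
\[v_1'-1<v_{q-1}<v_0'<v_q<v_1'.\]
By \eqref{eq:typeI}, this holds for exactly one $q$ if $v_0<v_0'$, and for none otherwise. The condition \eqref{eq:fixed} holds exactly when $q=1$ and $v_0$ is fixed. So \eqref{eq:rv} gives exactly one polygon.

In the second, the first path is $v_0<\dots<v_p$, and $(t_{r-1},t_r)=(v_m,v_{m-1}+1)$, which forces $q=m$. Then \eqref{eq:end} reads
\[v_{p-1}'<v_m<v_p'<v_{m-1}+1<v_{p-1}'+1.\]
By \eqref{eq:typeI}, this holds for exactly one $p$ if $v_m<v_m'$, and for none otherwise. The condition \eqref{eq:fixed} holds exactly when $p=m$ and $v_m$ is fixed. Again \eqref{eq:rv} gives exactly one polygon.

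\smallskip\noindent\underline{Type II.}
There is one rectangle. It deletes the edge $v_ju$, so its target is special. We must show that there is exactly one polygon. Recall that
\[v_j\leq v_{k-1}<v_0'<v_k<v_1'\leq v_j'<v_j+1\quad\text{and}\quad v_k<u<v_0+1.\]
One way of satisfying \eqref{eq:start} has $(s_0,s_1)=(v_1-1,v_0)$ and forces $p=r=1$, which is incompatible with both \eqref{eq:end} and \eqref{eq:fixed}. In the other, the two paths are an initial segment of
\[v_0<\dots<v_j<u\]
and a final segment of
\[u<v_j+1<\dots<v_k+1.\]
We need $t_0<s_p'$ or $t_0=s_p$, so at least one of the two paths contains $u$. There are three possibilities.
\begin{enumerate}
\item We have $s_p=v_p$ and $t_0=u$. Then \eqref{eq:end} reduces to $v_{p-1}'<u<v_p'$, with $p\leq j$. There is one solution if $u<v_j'$, and none otherwise.
\item We have $s_p=u$ and $t_0=v_i+1$. Then \eqref{eq:end} reduces to $v_i+1<u'<v_{i+1}+1$, with $i\geq j$. There is one solution if $v_j+1<u'$, and none otherwise.
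\item We have $s_p=t_0=u$. Then \eqref{eq:end} reduces to $v_j'<u<u'<v_j+1$, and \eqref{eq:fixed} says that $u$ is fixed. By \eqref{eq:rv}, there is one polygon if $v_j'<u$ and $u'<v_j+1$, and none otherwise.
\end{enumerate}
The inequalities $u<v_j'$ and $v_j+1<u'$ cannot both hold, since together they give $\tilde h^2(v_j)>v_j+1$, contrary to \eqref{eq:small}. So exactly one of the three possibilities occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $h$ is right-veering. Then $\lambda$ vanishes on $\partial C$ by Theorem \ref{thm:cocycle}, while $\lambda(\cc)=1$. Hence $b(K)>1$ by Lemma \ref{lem:b}.

Suppose that $h$ is not right-veering. Then it sends some nonseparating arc to the left at an endpoint \cite[proof of Lemma 3.2]{HKM09}. Choose the identification of $S$ with the branched cover so that this arc is $a_1$. It lifts to an edge $v_0<v_1$ with $v_0\subset L$ and $\tilde h(v_1)<v_1$, so that
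\[v_1-1<v_0'<v_0<v_1'<v_1.\]
This edge is a chain with $m=1$, and the generator $\x$ which it represents has no rectangles. As $p=r=1$, the conditions \eqref{eq:start} and \eqref{eq:end} are incompatible. So by Lemma \ref{lem:polygons}, $\x$ has one polygon for each fixed endpoint of the edge, with target $\cc$. Only $v_0$ is fixed. Thus $\partial\x=\cc$, and $b(K)=1$ by Lemma \ref{lem:b}.
\end{proof}

\end{document}
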